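\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gn}{\mathfrak n}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Bilinear embedding beyond $p$-ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider divergence-form operators and systems with complex coefficients and potentials of either sign, on an arbitrary open set or Riemannian manifold. We prove that the dimension-free bilinear embedding holds on $L^r$, for $r$ strictly between $2$ and $p$, whenever the semigroup is bounded on $L^p$ and remains so under small perturbations of the coefficients. Up to the endpoint, this condition characterizes the operators near which the embedding holds uniformly. Neither $p$-ellipticity nor contractivity is needed.

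For real symmetric operators with negative potentials we show that the stability is automatic. For them, the embedding holds in the whole interior of the range of $L^p$-boundedness, and we obtain the optimal angle of the $H^\infty$-calculus. Finally, we show that the embedding can fail for two Laplacians with incompatible boundary conditions.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Let $L=-\operatorname{div}(A\nabla)+V$ on an open set $\Omega\subseteq\R^d$, and let $T_t=e^{-tL}$. A \emph{bilinear embedding} is an estimate
\begin{equation}\label{eq:classical}
\int_0^\infty\!\!\int_\Omega\sqrt{|\nabla T_tf|^2+|V||T_tf|^2}\,\sqrt{|\nabla T^*_tg|^2+|V||T^*_tg|^2}\le C\|f\|_r\|g\|_{r'} .
\end{equation}
Dragi\v cevi\'c and Volberg \cite{DV} proved it on $\R^d$ for real $A$ and $V\ge0$, with $C$ independent of $d$. Carbonaro and Dragi\v cevi\'c introduced $p$-ellipticity and reached complex matrices, arbitrary open sets and nonnegative potentials \cite{CD2,CD3,CD4}. Poggio \cite{P} treated strongly subcritical negative potentials under a perturbed $p$-ellipticity condition, and Morelato and Poggio \cite{MP} added first-order terms. These works use Bellman functions, and they also treat pairs of different operators.

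Their hypotheses force the semigroup to be \emph{contractive} on $L^r$. The obvious necessary condition for \eqref{eq:classical} is only that it be \emph{bounded}, which often holds on a larger interval of exponents \cite{LSV,Eg,P}. On $\R^d$ one can go past contractivity with conical square functions \cite{AHM}. That method depends on the dimension, and it relies on $L^p$--$L^2$ smoothing, which is not available on irregular domains.

This paper determines when \eqref{eq:classical} holds, up to endpoints and small perturbations, with no assumption on the geometry.

\subsection{The operators}\label{ss:op}
Let $(\Omega,\mu)$ be a $\sigma$-finite measure space, $\mathcal H$ a real separable Hilbert space and $U\ge0$ a measurable function. Let $\cF$ be a dense subspace of real $L^2(\Omega)$ and $\nabla:\cF\to L^2(\Omega;\mathcal H)$ a linear map. Put
$$Du=(\nabla u,\,U^{1/2}u).$$
We assume the following throughout.
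\begin{itemize}
\item[(H1)] $D$ is a closed operator from $L^2(\Omega)$ to $L^2(\Omega;\mathcal H\oplus\R)$ with domain $\cF$.
\item[(H2)] If $u\in\cF^n$ and $\Phi\in C^1(\R^n)$ has bounded gradient and $\Phi(0)=0$, then $\Phi(u)\in\cF$ and $\nabla\Phi(u)=\sum_j\partial_j\Phi(u)\nabla u_j$.
\end{itemize}
These hold on every open subset of $\R^d$ with Dirichlet, Neumann or mixed conditions, and on every weighted Riemannian manifold.

Fix $N\ge1$ and let $\cV=\cF\otimes\C^N$. A \emph{coefficient} is a bounded measurable field $\bA$ of operators on $(\mathcal H\oplus\R)\otimes\C^N$ whose form
$$\ga(u,v)=\int_\Omega\sk{\bA Du}{Dv}\,d\mu,\qquad u,v\in\cV,$$
satisfies $\Re\ga(u,u)\ge\lambda\|Du\|_2^2$ for some $\lambda>0$. Let $\Lambda\ge\|\bA\|_\infty$. We write $L=L^{\bA}$ for the associated operator and $T_t=T_t^{\bA}=e^{-tL}$.

Coercivity is required only in this integrated sense. Hence the operators of \cite{P}, with strongly subcritical $V$, are included: take $N=1$, $U=|V|$ and $\bA=A\oplus\operatorname{sgn}V$. The estimate \eqref{eq:classical} then reads
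\begin{equation}\label{eq:BE}\tag{$\mathrm{BE}_r$}
\int_0^\infty\!\!\int_\Omega|DT_tf|\,|DT_t^*g|\,d\mu\,dt\le C\|f\|_r\|g\|_{r'},\qquad f\in L^2\cap L^r,\ g\in L^2\cap L^{r'}.
\end{equation}

\subsection{Bilinear embedding and stable boundedness}

\begin{definition}
We say that $\bA$ is \emph{stably bounded on $L^p$}, with constants $\delta\in(0,\lambda/2]$ and $M$, if
$$\sup_{t>0}\|T_t^{\bA'}\|_{p\to p}\le M\qquad\text{whenever }\|\bA'-\bA\|_\infty\le\delta .$$
\end{definition}

\begin{theorem}\label{t:main}
Let $1<p<\infty$, and let $\bA$ be stably bounded on $L^p$ with constants $\delta,M$. Then \eqref{eq:BE} holds for every $r$ strictly between $2$ and $p$. The constant depends only on $p,r,\lambda,\Lambda,\delta,M$. In particular it does not depend on $\Omega$, on its dimension, on the boundary conditions or on $N$.

Conversely, \eqref{eq:BE} with constant $C$ implies $\sup_t\|T_t\|_{r\to r}\le1+2\Lambda C$.
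\end{theorem}

Applying both halves to all coefficients near $\bA$, we obtain a characterization.

\begin{corollary}\label{c:equiv}
For a coefficient $\bA$ and $1<p<\infty$ the following are equivalent:
\begin{itemize}
\item[(a)] for each $r$ strictly between $2$ and $p$, $\bA$ is stably bounded on $L^r$;
\item[(b)] for each such $r$, \eqref{eq:BE} holds with one constant for all coefficients in a neighbourhood of $\bA$.
\end{itemize}
\end{corollary}

The perturbed $p$-ellipticity of \cite{P} is one way of verifying the hypothesis. The proof of \cite[Theorem~1.3]{P} gives $\Re\ga(u,|u|^{p-2}u)\ge c\int|u|^{p-2}|Du|^2$, and this inequality survives small perturbations of $\bA$. The next two theorems give much weaker sufficient conditions.

\subsection{When boundedness alone suffices}\label{ss:real}
We call $\bA$ \emph{real symmetric} if $U=|V|$ for a real function $V$ and $\bA=A\oplus\operatorname{sgn}V$ acts componentwise, where $A$ is a real symmetric field on $\mathcal H$ with $\lambda\le A\le\Lambda$. Thus $L$ is a self-adjoint Schr\"odinger operator whose potential may be negative.

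\begin{theorem}\label{t:real}
Let $\bA$ be real symmetric, and suppose that $\sup_t\|T_t\|_{p\to p}\le M$ for some $p\in(2,\infty]$. For $p'<r<p$ put
$$\theta_r=\frac{|1/2-1/r|}{1/2-1/p}.$$
If $|\phi|<\arccos\theta_r$, then $e^{i\phi}\bA$ is stably bounded on $L^r$. Consequently \eqref{eq:BE} holds for $e^{i\phi}\bA$ and for all its sufficiently small complex perturbations. All constants depend only on $p,r,\phi,\lambda,\Lambda,M$.
\end{theorem}

So for these operators the interval of exponents in the bilinear embedding and the interval of $L^p$-boundedness have the same interior. Theorem~\ref{t:real} can also be read as an $L^p$ counterpart, valid in any geometry, of Auscher's theorem that Gaussian bounds persist under small complex perturbations \cite{Au1}.

For complex coefficients the same conclusion on the embedding holds when a Sobolev inequality is available.

\begin{theorem}\label{t:sob}
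Let $\Omega\subseteq\R^d$ be open, $d\ge3$. Assume that $\|u\|_{2d/(d-2)}\le C\|\nabla u\|_2$ on $\cF$, and that $\cF$ is invariant under multiplication by bounded Lipschitz functions. Let $\bA$ be any coefficient with $\sup_t\|T_t\|_{p\to p}<\infty$, where $1<p<\infty$. Then \eqref{eq:BE} holds for all $r$ strictly between $2$ and $p$, with a constant that may depend on $d$.
\end{theorem}

For example, take Dirichlet conditions on any open set and let $(A,V)$ satisfy the perturbed $p$-ellipticity condition. By \cite[Corollary~1.5]{P}, the embedding \eqref{eq:classical} extends from $|\frac12-\frac1r|\le|\frac12-\frac1p|$ to
$$\Big|\frac12-\frac1r\Big|<\frac1d+\Big(1-\frac2d\Big)\Big|\frac12-\frac1p\Big| .$$

\subsection{Maximal regularity and functional calculus}
As in \cite{CD3,P}, the embedding gives a bounded $H^\infty$-calculus. Since Theorem~\ref{t:real} allows rotations, it also gives the best angle.

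\begin{corollary}\label{c:calc}
Under the assumptions of Theorem~\ref{t:real}, $L$ has a bounded $H^\infty$-calculus on $L^r$ in every sector of half-angle larger than $\arcsin\theta_r$, and it has maximal regularity. For every $p$ and $r$, this angle is optimal in the class considered.
\end{corollary}

For $p=\infty$ the angle is $\arcsin|1-2/r|$. This is the angle found by Carbonaro and Dragi\v cevi\'c for symmetric contraction semigroups \cite{CD1}, which corresponds to the sector of analyticity of Liskevich and Perelmuter \cite{LP}.

\subsection{Boundary conditions}
The embedding for pairs in \cite[Theorem~1.7]{P} carries a compatibility condition on the two form domains, called Assumption BE. It is left open there whether the condition is needed. We show that it cannot simply be dropped. Let $W^{1,2}_\emptyset(\Omega)$ be the closure of $C_c^\infty(\R^d)|_\Omega$ in $W^{1,2}(\Omega)$.

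\begin{theorem}\label{t:counter}
There is an open set $\Omega\subseteq\R^3$ with the following property. If $P_t$ and $Q_t$ are the heat semigroups with form domains $W^{1,2}_\emptyset(\Omega)$ and $W^{1,2}(\Omega)$, then for no $p>2$ is there a constant $C$ with
$$\int_0^\infty\!\!\int_\Omega|\nabla P_tf|\,|\nabla Q_tg|\le C\|f\|_p\|g\|_{p'}.$$
\end{theorem}

\subsection{The method}
Differentiating the resolvent with respect to the coefficient gives the embedding at each single scale. The difficulty is to sum over the scales. For abstract semigroups, uniform bounds do not imply square function bounds \cite{Fa}, and the usual remedy \cite{BK,Au2} requires a doubling measure. We replace balls by level sets of the square function built from the coarser scales.

Several ingredients are borrowed. The level-set iteration imitates Burkholder's good-$\lambda$ inequalities \cite{Bu}. Separating scales by a logarithmic gap is in the spirit of Carbery and Seeger \cite{Ca,Se}. The comparison with a reference operator follows Kalton, Kunstmann and Weis \cite{KKW}. Conjugation by weights is Davies' method \cite{Da}, and the Hardy inequality attached to a ratio of two supersolutions appears in \cite{DFP}.

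We make no claim at the endpoint $r=p$, nor about pairs of operators with different potentials. We also do not decide whether stability can be omitted for complex coefficients when there is no Sobolev inequality.

\subsection{Notation}
We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on the parameters allowed in the statement being proved. Operator norms on $L^p$ are computed on $L^2\cap L^p$. For a sequence $b=(b_k)$ we put $|b|=(\sum_k|b_k|^2)^{1/2}$. For $t>0$, let $\cV_t$ be $\cV$ with the norm
$$\|u\|_t^2=\|u\|_2^2+t\|Du\|_2^2,$$
and let $\|\cdot\|_{t,*}$ be the dual norm. The reference operator is $\Delta=D^*D\ge0$, with resolvent $J_t=(1+t\Delta)^{-1}$. By (H2), its semigroup on scalar functions is symmetric and sub-Markovian.

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{s:weights} contains weighted $L^2$ estimates.
\item In Section~\ref{s:scales} we pass from one scale to all scales.
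\item In Section~\ref{s:main} we prove Theorems~\ref{t:main} and \ref{t:sob}.
\item In Section~\ref{s:real} we prove Theorem~\ref{t:real}.
\item In Section~\ref{s:calc} we prove Corollary~\ref{c:calc}.
\item In Section~\ref{s:counter} we prove Theorem~\ref{t:counter}.
\end{itemize}

\section{Weighted estimates}\label{s:weights}

\subsection{Conjugation of the form}
We use the following standard fact on sectorial forms; see \cite[Chapter~1]{O}. Suppose that a form $\mathfrak b$ on $\cV$ satisfies
\begin{equation}\label{eq:form}
t|\mathfrak b(u,v)|\le C\|u\|_t\|v\|_t,\qquad t\Re\mathfrak b(u,u)+C\|u\|_2^2\ge c\|u\|_t^2 .
\end{equation}
Then its semigroup at times comparable to $t$ maps $L^2$ to $\cV_t$, with a norm controlled by $c$ and $C$. By duality and the semigroup law, it also maps $\cV_t^*$ to $\cV_t$.

Fix $t>0$. A bounded real function $\psi$ is an \emph{admissible weight of size $\kappa$} if there is a measurable field $\beta:\Omega\to\mathcal H$ such that, for all $w\in\cV$ and $z\in\R$,
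$$\sqrt t\,\|w\beta\|_2\le\kappa\|w\|_t,\qquad e^{z\psi}w\in\cV,\qquad\nabla(e^{z\psi}w)=e^{z\psi}(\nabla w+zw\beta).$$
If $\psi\in\cF$ is bounded and $\beta=\nabla\psi$ satisfies the first condition, then the other two follow. For bounded $w$ this is (H2). The general case follows from (H1), because bounded functions are dense in $\cV$.

For admissible $\psi$, the semigroup of the form $\ga_\psi(u,v)=\ga(e^{-\psi}u,e^\psi v)$ is $e^\psi T_se^{-\psi}$. Moreover,
\begin{equation}\label{eq:conj}
t|\ga_\psi(u,v)-\ga(u,v)|\le\Lambda(2\kappa+\kappa^2)\|u\|_t\|v\|_t .
\end{equation}

Our weights come from Picone's inequality. We write $|\xi|_A^2=\sk{A\xi}{\xi}$.

\begin{lemma}\label{l:picone}
Let $\bA$ be real symmetric, $0\le b\in L^2$ a scalar function and $u=(1+tL)^{-1}b$. Then $u\ge0$, and for all $\eta>0$ and $w\in\cV$,
\begin{equation}\label{eq:picone}
t\int\Big|\nabla w-w\frac{\nabla u}{u+\eta}\Big|_A^2\le t\int|\nabla w|_A^2+\int(1+tV)|w|^2\frac u{u+\eta}.
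\end{equation}
In particular, $\sqrt t\,\|w\nabla u/(u+\eta)\|_2\lesssim\|w\|_t$ uniformly in $\eta$.
\end{lemma}

\begin{proof}
Positivity follows from the Beurling--Deny criterion, since $\ga(u^+,u^-)=0$. Let $w\in\cF$ be bounded. Then $w^2/(u+\eta)\in\cF$ by (H2). Testing the equation for $u$ with this function gives
$$0\le\int(1+tV)\frac{uw^2}{u+\eta}+t\int\Big(\frac{2w\sk{A\nabla u}{\nabla w}}{u+\eta}-\frac{w^2|\nabla u|_A^2}{(u+\eta)^2}\Big).$$
Completing the square gives \eqref{eq:picone}. It extends to all $w\in\cF$ by density and Fatou's lemma, and to $\cV$ by summing over real components.
\end{proof}

\subsection{The single-scale operators}
Let $\bE$ be a measurable field of operators with $\|\bE\|_\infty\le1$. Define $S_{t,\bE}$ by
$$\sk{S_{t,\bE}f}{g}=t\int\sk{\bE\,DT_tf}{DT_t^*g}.$$
A suitable rank-one field $\bE$ turns the integrand into $|DT_tf||DT_t^*g|$.

\begin{lemma}\label{l:local}
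There are $\kappa_0,\gamma\in(0,1]$, depending only on $\lambda,\Lambda$, such that $S=S_{t,\bE}$ has the following properties.
\begin{itemize}
\item[(i)] $S=T_{t/2}S'$ with $\|S'\|_{2\to2}\lesssim1$. In particular $\|Sf\|_t\lesssim\|f\|_2$.
\item[(ii)] $\|e^\psi Sf\|_2\lesssim\|e^\psi f\|_2$ for every admissible weight of size at most $\kappa_0$.
\item[(iii)] If $\varphi\in L^2$, $0\le\varphi\le1$ and $h=J_t\varphi$, then $\int h^\gamma|Sf|^2\lesssim\int h^\gamma|f|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take $S'=t(DT^*_{t/2})^*\bE DT_t$.

If $\kappa_0$ is small, then by \eqref{eq:conj} the form $\ga_\psi$ satisfies \eqref{eq:form}. Since $e^\psi Dw=D(e^\psi w)-(e^\psi w\beta,0)$, we get
$$\sqrt t\,\|e^\psi DT_tf\|_2\lesssim\|e^\psi T_tf\|_t\lesssim\|e^\psi f\|_2 .$$
In the same way $\sqrt t\,\|e^{-\psi}DT_t^*g\|_2\lesssim\|e^{-\psi}g\|_2$. The Cauchy--Schwarz inequality gives (ii).

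By Lemma~\ref{l:picone} applied to $\Delta$, the weight $\psi=\frac\gamma2\log(1+h/\eta)$ is admissible, and its size is $O(\gamma)$ uniformly in $\eta$. Choose $\gamma$ small, apply (ii), multiply by $\eta^{\gamma/2}$ and let $\eta\to0$. This gives (iii).
\end{proof}

\section{From one scale to all scales}\label{s:scales}

In this section $t_k=\tau4^{-k}$ for $k\in\mathbb Z$, where $\tau>0$ is fixed. No constant depends on $\tau$.

\subsection{A square function estimate}

\begin{proposition}\label{p:R}
Let $2<p<\infty$ and $0<\gamma\le1$. Let $S_k$, $k\in\mathbb Z$, be linear operators on $L^2(\Omega;\C^N)$. Suppose that for all $k$, $f$ and all $h=J_{t_k}\varphi$ with $\varphi\in L^2$, $0\le\varphi\le1$,
\begin{equation}\label{eq:three}
\|S_kf\|_p\le\|f\|_p,\qquad\|S_kf\|_{t_k}\le\|f\|_2,\qquad\int h^\gamma|S_kf|^2\le\int h^\gamma|f|^2 .
\end{equation}
Then for $2\le r<p$ and every finitely supported sequence $(b_k)$,
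$$\Big\|\Big(\sum_k|S_kb_k|^2\Big)^{1/2}\Big\|_r\le C(p,r,\gamma)\Big\|\Big(\sum_k|b_k|^2\Big)^{1/2}\Big\|_r .$$
\end{proposition}

\begin{proof}
Put $y_k=S_kb_k$. We shall prove that if $|b|\le1$ and $m=\|b\|_2^2$, then for all large $s$
\begin{equation}\label{eq:weak}
\mu\{|y|>s\}\lesssim(\log s)^{p/2}s^{-p}\,m .
\end{equation}
Together with the trivial $L^2$ bound, this shows that $b\mapsto y$ is of restricted weak type $(p_1,p_1)$ for every $p_1\in(2,p)$. Real interpolation with $L^2$ then gives the proposition.

\smallskip
\emph{Step 1: separated scales.} Let $\nu\ge1$ be an integer and $\varepsilon=2^{-\nu}$. Assume for now that $b$ is supported in one residue class modulo $\nu$, and let all indices run over this class. Put
$$G_k=\Big(\sum_{l<k}|y_l|^2\Big)^{1/2},\qquad G=|y|,\qquad e_k=t_k\sum_{l<k}\|Dy_l\|_2^2 .$$
The second estimate in \eqref{eq:three} gives $e_k\le\sum_{l<k}4^{l-k}\|b_l\|_2^2$. Hence
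\begin{equation}\label{eq:ek}
\sum_ke_k\lesssim\varepsilon^2m .
\end{equation}

\smallskip
\emph{Step 2: localization to a level set.} Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $a>0$ put
$$\varphi_k=\chi(G_k-a),\qquad h_k=J_{t_k}\varphi_k .$$
The function $\varphi_k$ is a smooth function of finitely many $y_l$, with bounded gradient, and it vanishes where they do. By (H2), $\varphi_k\in\cF$ and $t_k\|D\varphi_k\|_2^2\lesssim e_k$. The spectral theorem gives
\begin{equation}\label{eq:close}
\|h_k-\varphi_k\|_2^2\le t_k\|D\varphi_k\|_2^2\lesssim e_k .
\end{equation}

Let $E_k=\{\varphi_k=1,\ h_k\ge1/2\}$. By the third estimate in \eqref{eq:three},
$$\int_{E_k}|y_k|^2\le2\int h_k^\gamma|b_k|^2 .$$
We split the last integral into three parts. The set $\{\varphi_k>0\}$ is contained in $\{G>a\}$, and $h_k\le1$. On $\{h_k\le\sqrt\varepsilon\}$ we have $h_k^\gamma\le\varepsilon^{\gamma/2}$. The remaining set $\{\varphi_k=0,\ h_k>\sqrt\varepsilon\}$ has measure $\lesssim e_k/\varepsilon$ by \eqref{eq:close}. Summing over $k$, and using $|b|\le1$ and \eqref{eq:ek}, we obtain
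\begin{equation}\label{eq:loc}
\sum_k\int_{E_k}|y_k|^2\lesssim\mu\{G>a\}+\varepsilon^{\gamma/2}m .
\end{equation}

\smallskip
\emph{Step 3: iteration.} Let $K\ge1$ and
$$B=\Big\{\max_k|y_k|>K\Big\}\cup\bigcup_k\{\varphi_k=1,\ h_k<1/2\}.$$
We have $\sum_k\|y_k\|_p^p\le\sum_k\|b_k\|_p^p\le m$. With \eqref{eq:ek} and \eqref{eq:close}, this gives $\mu(B)\lesssim(K^{-p}+\varepsilon^2)m$.

Consider a point outside $B$ at which $G>a+3K$. Let $k_0$ be the first index with $G_{k_0}\ge a+1$. Since each $|y_k|\le K$, we have $G_{k_0}\le a+2K$. The point lies in $E_k$ for all $k\ge k_0$, and
$$\sum_{k\ge k_0}|y_k|^2=G^2-G_{k_0}^2\ge K^2 .$$
Chebyshev's inequality and \eqref{eq:loc} now give
$$\mu\{G>a+3K\}\lesssim K^{-2}\mu\{G>a\}+(K^{-p}+\varepsilon^{\gamma/2})m .$$
Start from $\mu\{G>K\}\le K^{-2}m$ and apply this $n=\lceil p/2\rceil$ times. The result is
\begin{equation}\label{eq:class}
\mu\{G>(3n+1)K\}\lesssim(K^{-p}+\varepsilon^{\gamma/2})m .
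\end{equation}

\smallskip
\emph{Step 4: all scales.} Now let $b$ be arbitrary, with $|b|\le1$. For large $s$ choose
$$\nu=\Big\lceil\frac{2p}\gamma\log_2s\Big\rceil,\qquad K=\frac s{(3n+1)\sqrt\nu}\ge1 .$$
Then $\varepsilon^{\gamma/2}\le s^{-p}$. Where $|y|>s$, the square function of one of the $\nu$ residue classes exceeds $s/\sqrt\nu$. Apply \eqref{eq:class} to each class. The values of $m$ for the classes add up to $\|b\|_2^2$, so \eqref{eq:weak} follows.
\end{proof}

\subsection{A single-scale criterion for the embedding}
Let $q(z)=z(1+z)^{-2}$. We need two classical estimates for the reference operator. For $a>0$,
\begin{align}
\Big\|\Big(\sum_k|q(at_k\Delta)f|^2\Big)^{1/2}\Big\|_s&\le C_s\|f\|_s,&&1<s<\infty,\label{eq:LP1}\\
\Big\|\Big(\sum_k|q(at_k\Delta)f_k|^2\Big)^{1/2}\Big\|_s&\le C_s\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_s,&&2\le s<\infty.\label{eq:LP2}
\end{align}
The first follows from Khintchine's inequality and Cowling's theorem \cite{Co}: the generator of a symmetric contraction semigroup has a bounded $H^\infty$-calculus on $L^s$ of angle less than $\pi/2$, with constants depending only on $s$. The second follows from the identity $q(t\Delta)=J_t-J_t^2$, the inequality $|J_tf|^2\le J_t|f|^2$, and the maximal ergodic theorem on $L^{(s/2)'}$. Both extend to $\C^N$-valued functions with constants independent of $N$.

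\begin{proposition}\label{p:crit}
Let $2<p<\infty$. Suppose that $\|S_{t,\bE}\|_{p\to p}\le M$ for all $t>0$ and all $\|\bE\|_\infty\le1$. Then \eqref{eq:BE} holds for $2<r<p$, with a constant depending only on $p,r,\lambda,\Lambda,M$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:decay}
\sqrt t\,\|DT_t\,q(at\Delta)f\|_2\lesssim\omega(a)\|f\|_2,\qquad\omega(a)=\min(a,1/a)^{1/4}.
\end{equation}
Put $u=q(at\Delta)f$. If $a\le1$, the left side is at most a constant times
$$\|u\|_{t,*}=\|(1+t\Delta)^{-1/2}u\|_2\lesssim a^{1/2}\|f\|_2 .$$
If $a\ge1$, then
$$\lambda\|DT_tu\|_2^2\le|\sk{LT_tu}{T_tu}|=|\ga(u,T_t^*T_tu)|\lesssim t^{-1/2}\|Du\|_2\|u\|_2\lesssim t^{-1}a^{-1/2}\|f\|_2^2 .$$
This proves \eqref{eq:decay}. The same estimate holds for $T_t^*$.

Let $S_k=S_{t_k,\bE_k}$, with arbitrary fields $\bE_k$ and with $k$ in a finite set. By Lemma~\ref{l:local} and the hypothesis, a fixed multiple of $S_k$ satisfies \eqref{eq:three}. For $a,a'>0$ consider the map
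$$\mathcal S_{a,a'}:(b_k)\longmapsto\big(q(a't_k\Delta)\,S_k\,q(at_k\Delta)b_k\big).$$
Fix $r<r_1<p$. By Proposition~\ref{p:R} and \eqref{eq:LP2}, its norm on $L^{r_1}(\ell^2)$ is $\lesssim1$. By \eqref{eq:decay}, its norm on $L^2(\ell^2)$ is $\lesssim\omega(a)\omega(a')$. Hence its norm on $L^r(\ell^2)$ is $\lesssim(\omega(a)\omega(a'))^\sigma$ for some $\sigma>0$.

The integral $6\int_0^\infty q(at_k\Delta)^2\,da/a$ converges strongly to the orthogonal projection onto $(\ker D)^\perp$. Both $S_k$ and $S_k^*$ vanish on $\ker D$, because $T_t$ and $T_t^*$ fix this space. Writing $f^a=(q(at_k\Delta)f)_k$, and likewise $g^{a'}$, we therefore have
$$\sum_k\sk{S_kf}g=36\int_0^\infty\!\!\int_0^\infty\sk{\mathcal S_{a,a'}f^a}{g^{a'}}\,\frac{da}a\frac{da'}{a'} .$$
By \eqref{eq:LP1} in $L^r$ and $L^{r'}$, the modulus of the right side is $\lesssim\|f\|_r\|g\|_{r'}$. Choosing the fields $\bE_k$ suitably and exhausting $\mathbb Z$, we get
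$$\sum_{k\in\mathbb Z}t_k\int|DT_{t_k}f|\,|DT^*_{t_k}g|\lesssim\|f\|_r\|g\|_{r'} .$$
Integration over $\tau\in[1,4]$ with respect to $d\tau/\tau$ gives \eqref{eq:BE}.
\end{proof}

\section{Proof of the bilinear embedding}\label{s:main}
Replacing $\bA$ by $\bA^*$ exchanges $p$ with $p'$ and $r$ with $r'$. We may therefore assume $p>2$.

\subsection{Proof of Theorem~\ref{t:main}}
Let $\|\bE\|_\infty\le1$ and $R_t^z=(1+tL^{\bA+z\bE})^{-1}$. By the Lax--Milgram lemma, $R_t^z$ is holomorphic in $|z|<\delta$ as an operator on $L^2$. With $R_t=R_t^0$, we have
$$\frac d{dz}\Big|_{z=0}\sk{R_t^zf}g=-t\int\sk{\bE DR_tf}{DR_t^*g}.$$
Since $R_t^z=\int_0^\infty e^{-s}T_{st}^{\bA+z\bE}\,ds$, its norm on $L^p$ is at most $M$. Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
t\Big|\int\sk{\bE DR_tf}{DR_t^*g}\Big|\le\frac M\delta\|f\|_p\|g\|_{p'} .
\end{equation}

For $|\phi|\le\delta/\Lambda$, the coefficient $e^{i\phi}\bA$ lies within $\delta$ of $\bA$. So $T_\zeta$ is bounded on $L^p$ in the sector $|\arg\zeta|\le\delta/\Lambda$. A second application of Cauchy's estimate shows that $(1+tL)T_t$ is bounded on $L^p$, uniformly in $t$.

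Apply \eqref{eq:cauchy} to $(1+tL)T_tf$ and $(1+tL^*)T_t^*g$. This gives $\|S_{t,\bE}\|_{p\to p}\lesssim1$, and Proposition~\ref{p:crit} yields \eqref{eq:BE}.

The converse follows from the identity
$$\sk{f-T_{2t}f}g=2\int_0^t\ga(T_sf,T_s^*g)\,ds .\eqno\qed$$

\subsection{Proof of Theorem~\ref{t:sob}}
We verify the hypothesis of Proposition~\ref{p:crit} by the usual ultracontractivity argument; compare \cite{Au2,Eg}.

Put $\sigma=1/2-1/p$, $a=\sigma/(\sigma+1/d)$ and $y(t)=\|T_t^*g\|_2^2$, where $\|g\|_{p'}=1$. H\"older's inequality, the Sobolev inequality and the boundedness of $T_t^*$ on $L^{p'}$ give
$$y(t)^{1/a}\lesssim\|DT_t^*g\|_2^2\lesssim-y'(t).$$
Hence $y(t)\lesssim t^{-d\sigma}$. By duality and Lemma~\ref{l:local}(i), the operator $S=S_{t,\bE}$ satisfies $\|S\|_{2\to p}\lesssim t^{-d\sigma/2}$.

Partition $\R^d$ into cubes of side $\sqrt t$. Bounded functions with Lipschitz constant $\kappa_0/\sqrt t$ are admissible weights of size $\kappa_0$. So Lemma~\ref{l:local}(ii) gives
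$$\|1_QS1_{Q'}\|_{2\to2}\lesssim e^{-\kappa_0\operatorname{dist}(Q,Q')/\sqrt t}$$
for any two cubes. Let $2<s<p$. Interpolating between the last two bounds, and using H\"older's inequality on $Q'$, we obtain
$$\|1_QS1_{Q'}\|_{s\to s}\lesssim e^{-c\operatorname{dist}(Q,Q')/\sqrt t}.$$
Young's inequality on $\mathbb Z^d$ gives $\|S\|_{s\to s}\lesssim1$. Now apply Proposition~\ref{p:crit} with some $s\in(r,p)$ in place of $p$. \qed

\section{Negative potentials: proof of Theorem~\ref{t:real}}\label{s:real}

Let $\bA$ be real symmetric and $R_t=(1+tL)^{-1}$. The next estimate makes no assumption on $L^p$. It compares a perturbed semigroup with the positive operator $R_t$.

\begin{proposition}\label{p:dom}
Let $0<\theta<1$ and $|\phi|<\arccos\theta$. There are $\delta,C>0$, depending only on $\theta,\phi,\lambda,\Lambda$, such that if $\|\bA'-e^{i\phi}\bA\|_\infty\le\delta$, then
$$|\sk{T_t^{\bA'}f}g|\le C\,\sk{R_t|f|}{|g|}^{\theta}\,\big(\|f\|_2\|g\|_2\big)^{1-\theta}$$
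for all $t>0$ and $f,g\in L^2(\Omega;\C^N)$.
\end{proposition}

\begin{proof}
Normalize $\|f\|_2=\|g\|_2=1$. Put
$$\gn(w,\zeta)=\sk w\zeta+t\,\ga(w,\zeta),$$
so that $\gn(w,w)$ is comparable to $\|w\|_t^2$.

\smallskip
\emph{Step 1: the weight.} Fix $k\in L^2$ with $k>0$ almost everywhere. For $0<\varepsilon<1$ put
$$u=R_t\big(|f|+\varepsilon|g|+\varepsilon k\big),\qquad v=R_t\big(|g|+\varepsilon|f|+\varepsilon k\big).$$
We have $R_tk>0$ almost everywhere. Indeed, if $R_tk=0$ on a set $E$ of finite positive measure, then $\sk k{R_t1_E}=0$. So $R_t1_E=0$, contradicting the injectivity of $R_t$. Hence $u,v>0$, and positivity of $R_t$ gives $\varepsilon\le v/u\le1/\varepsilon$.

Put $X=\nabla u/u$ and $Y=\nabla v/v$. Letting $\eta\to0$ in \eqref{eq:picone}, we get
$$t\int|\nabla w-wX|_A^2\le\gn(w,w),\qquad t\int|\nabla w-wY|_A^2\le\gn(w,w).$$
By the parallelogram law,
\begin{equation}\label{eq:PQ}
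P+Q\le\gn(w,w),\qquad P=t\int\Big|\nabla w-w\frac{X+Y}2\Big|_A^2,\quad Q=\frac t4\int|w|^2|Y-X|_A^2 .
\end{equation}

We claim that $\psi=\frac\theta2\log(v/u)$ is an admissible weight with $\beta=\frac\theta2(Y-X)$. The functions $\psi_\eta=\frac\theta2\log\frac{v+\eta}{u+\eta}$ belong to $\cF$, are uniformly bounded, and are admissible by Lemma~\ref{l:picone}. As $\eta\to0$, they tend to $\psi$ pointwise. Also $w\nabla\psi_\eta\to w\beta$ in $L^2$, by dominated convergence with majorant $|w|(|X|+|Y|)$. The claim follows from (H1). By \eqref{eq:PQ}, the size of $\psi$ is $\lesssim1$, independently of $\varepsilon$.

\smallskip
\emph{Step 2: the conjugated form.} Let $\gn_\psi(w,\zeta)=\gn(e^{-\psi}w,e^\psi\zeta)$. Expanding the gradients, we find
$$\gn_\psi(w,w)=\gn(w,w)-\theta^2Q+2it\,\Im\int\sk{A\nabla w}{w\beta}.$$
The fields $A$, $X$, $Y$ and $\beta$ are real. So the imaginary part does not change if $\nabla w$ is replaced by $\nabla w-w(X+Y)/2$. It follows that
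$$|\Im\gn_\psi(w,w)|\le2\theta\sqrt{PQ}.$$
On the other hand, \eqref{eq:PQ} gives both
$$\Re\gn_\psi(w,w)\ge(1-\theta^2)\,\gn(w,w)$$
and
$$\Re\gn_\psi(w,w)\ge P+(1-\theta^2)Q\ge2\sqrt{(1-\theta^2)PQ}.$$
Thus $\gn_\psi$ is coercive on $\cV_t$, and $|\arg\gn_\psi(w,w)|\le\arcsin\theta$. Since $|\phi|+\arcsin\theta<\pi/2$, we conclude that
$$\Re\big(e^{i\phi}\gn_\psi(w,w)\big)\gtrsim\|w\|_t^2 .$$

Let $\ga'$ be the form of $\bA'$. The size of $\psi$ is bounded, so
$$t|\ga'_\psi(w,\zeta)-e^{i\phi}\ga_\psi(w,\zeta)|\lesssim\delta\|w\|_t\|\zeta\|_t .$$
For small $\delta$, the form $\ga'_\psi$ therefore satisfies \eqref{eq:form}. Its semigroup at time $t$ maps $\cV_t^*$ to $\cV_t$, which means that
\begin{equation}\label{eq:dual}
|\sk{T_t^{\bA'}f}g|\lesssim\|e^\psi f\|_{t,*}\,\|e^{-\psi}g\|_{t,*}.
\end{equation}

\smallskip
\emph{Step 3: the dual norms.} The function $w=e^\psi R_tf$ satisfies $\gn_\psi(w,\zeta)=\sk{e^\psi f}\zeta$ for all $\zeta\in\cV$. Using the boundedness and coercivity of $\gn_\psi$, then $|R_tf|\le u$, then H\"older's inequality, we get
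$$\|e^\psi f\|_{t,*}^2\lesssim\|w\|_t^2\lesssim\Re\sk{e^\psi f}w\le\int|f|\,v^\theta u^{1-\theta}\le\sk{|f|}v^\theta\sk{|f|}u^{1-\theta}.$$
As $\varepsilon\to0$, the right side tends to
$$\sk{|f|}{R_t|g|}^\theta\sk{|f|}{R_t|f|}^{1-\theta}\le\sk{R_t|f|}{|g|}^\theta .$$
Exchanging the roles of $f$ and $g$ gives the same bound for $\|e^{-\psi}g\|_{t,*}^2$. Insert both into \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:real}]
The case $r=2$ is immediate from coercivity, and by duality we may assume $r>2$. Choose $\theta\in(\theta_r,1)$ with $|\phi|<\arccos\theta$. Define $s$ by $1/s=\theta/p+(1-\theta)/2$, so that $r<s<\infty$.

Let $|f|\le1_E$ and $|g|\le1_F$, with $E,F$ of finite measure. The hypothesis gives
$$\sk{R_t|f|}{|g|}\le M\mu(E)^{1/p}\mu(F)^{1/p'}.$$
By Proposition~\ref{p:dom}, for all $\bA'$ within $\delta$ of $e^{i\phi}\bA$,
$$|\sk{T_t^{\bA'}f}g|\le CM^\theta\mu(E)^{1/s}\mu(F)^{1/s'} .$$
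So $T_t^{\bA'}$ is of restricted weak type $(s,s)$, uniformly in $t$ and $\bA'$. Interpolation with $L^2$ shows that $e^{i\phi}\bA$ is stably bounded on $L^r$.

The condition $|\phi|<\arccos\theta_r$ is open in $r$, so this also holds for some $r_1>r$. Every coefficient close enough to $e^{i\phi}\bA$ is then stably bounded on $L^{r_1}$. Theorem~\ref{t:main} gives \eqref{eq:BE} for all of them.
\end{proof}

\section{Maximal regularity and functional calculus: proof of Corollary~\ref{c:calc}}\label{s:calc}

Let $0<\phi<\arccos\theta_r$. By Theorem~\ref{t:real}, the semigroup is bounded and analytic on $L^r$ in the sector $|\arg\zeta|\le\phi$, and \eqref{eq:BE} holds for $e^{\pm i\phi}\bA$. Since $\sk{LT_{2\zeta}f}g=\ga(T_\zeta f,(T_\zeta)^*g)$, we obtain
$$\int_0^\infty|\sk{LT_{te^{\pm i\phi}}f}g|\,dt\lesssim\|f\|_r\|g\|_{r'} .$$
By \cite[Theorem~4.6 and Example~4.8]{CDMY}, this estimate implies that $L$ has a bounded $H^\infty$-calculus on $L^r$ in every sector of half-angle larger than $\pi/2-\phi$. Letting $\phi\to\arccos\theta_r$ gives the stated angle. That angle is less than $\pi/2$, so maximal regularity follows from the Dore--Venni theorem \cite{DoV}, as in \cite[Section~9]{P}.

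To see that the angle is optimal, take $\Omega=\R$, $d\mu=e^x\,dx$, $A=1$ and the constant potential $V=-1/(pp')$, with $V=0$ if $p=\infty$. The coefficient is coercive, because $\int|u'|^2d\mu\ge\frac14\int|u|^2d\mu$ and $pp'>4$. The isometry $u\mapsto e^{x/r}u$ from $L^r(\mu)$ to $L^r(dx)$ carries $L$ to the Fourier multiplier with symbol
$$\xi^2-i\Big(1-\frac2r\Big)\xi+\frac1{rr'}-\frac1{pp'} .$$
For $r=p$ the semigroup is therefore a translated heat semigroup, and it is contractive. For $p'<r<p$ the spectrum on $L^r$ contains the parabola traced by the symbol. Using $4/(rr')=1-(1-2/r)^2$, one finds that the largest argument on this parabola is $\arcsin\theta_r$. \qed

\section{Incompatible boundary conditions: proof of Theorem~\ref{t:counter}}\label{s:counter}

For $0<\varepsilon<1/2$ consider the open squares
$$R_-=(-1,0)\times(0,1),\qquad Z=(0,\varepsilon)^2,\qquad R_+=(\varepsilon,1+\varepsilon)\times(0,1).$$
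The interior $\Sigma$ of the closure of their union is a Lipschitz domain, in which $Z$ is a neck joining $R_-$ to $R_+$.

We can pass from $Z$ to $R_\pm$ through $O(\log(1/\varepsilon))$ squares of doubling size. In the plane, the means of $u$ over consecutive squares differ by $O(\|\nabla u\|_{L^2(\Sigma)})$. Hence
$$\|u-u_\Sigma\|_{L^2(\Sigma)}\le C\log(1/\varepsilon)\,\|\nabla u\|_{L^2(\Sigma)} .$$
Let $u(t)$ solve the Neumann heat equation on $\Sigma$ with $u(0)=1_{R_-}$. If $\ell=C_1\log(1/\varepsilon)$ with $C_1$ large, then
$$\|u(\ell^2)-u_\Sigma\|_{L^2(\Sigma)}\le1/10,\qquad\text{where }u_\Sigma=1/(2+\varepsilon^2).$$

Let $\chi$ equal $1$ on $R_-$, $1-x_1/\varepsilon$ on $Z$ and $0$ on $R_+$. Then $\int u(0)\chi=1$ and $\int u_\Sigma\chi=1/2$, so $\int u(\ell^2)\chi\le2/3$. Since $\frac d{dt}\int u\chi=-\int_Z\nabla u\cdot\nabla\chi$ and $|\nabla\chi|=1/\varepsilon$ on $Z$, it follows that
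\begin{equation}\label{eq:flux}
\int_0^{\ell^2}\!\!\int_Z|\nabla u|\ge\frac\varepsilon3 .
\end{equation}

Now let $\Omega_\varepsilon=(R_-\cup Z\cup R_+)\times(0,\ell)$, a union of three disjoint boxes. The space $W^{1,2}_\emptyset(\Omega_\varepsilon)$ is $W^{1,2}(\Sigma\times(0,\ell))$, so $P_t$ does not see the walls between the boxes. The semigroup $Q_t$ acts on each box separately. Take
$$f=1_{R_-\times(0,\ell)},\qquad g=1_{Z\times(0,\ell)}\cos(\pi x_3/\ell).$$
Then $P_tf=u(t)$ is independent of $x_3$, and $Q_tg=e^{-\pi^2t/\ell^2}g$. By \eqref{eq:flux},
$$\int_0^\infty\!\!\int_{\Omega_\varepsilon}|\nabla P_tf|\,|\nabla Q_tg|\ge\frac23e^{-\pi^2}\varepsilon,\qquad\text{whereas}\qquad\|f\|_p\|g\|_{p'}\le\ell\,\varepsilon^{2/p'} .$$
If $p>2$ then $2/p'>1$, so the ratio of these quantities tends to infinity as $\varepsilon\to0$.

Finally, let $\Omega$ be a union of translates of the sets $\Omega_{1/n}$, $n\ge3$, at mutual distance at least $1$. Both semigroups act on each translate separately, so $\Omega$ has the required property. \qed

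\begin{thebibliography}{99}

\bibitem{Au1} P. Auscher, \emph{Regularity theorems and heat kernel for elliptic operators}, J. London Math. Soc. 54 (1996).

\bibitem{Au2} P. Auscher, \emph{On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\R^n$ and related estimates}, Mem. Amer. Math. Soc. 186 (2007).

\bibitem{AHM} P. Auscher, S. Hofmann and J.~M. Martell, \emph{Vertical versus conical square functions}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem{BK} S. Blunck and P.~C. Kunstmann, \emph{Calder\'on--Zygmund theory for non-integral operators and the $H^\infty$ functional calculus}, Rev. Mat. Iberoam. 19 (2003).

\bibitem{Bu} D.~L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973).

\bibitem{Ca} A. Carbery, \emph{Variants of the Calder\'on--Zygmund theory for $L^p$-spaces}, Rev. Mat. Iberoam. 2 (1986).

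\bibitem{CD1} A. Carbonaro and O. Dragi\v cevi\'c, \emph{Functional calculus for generators of symmetric contraction semigroups}, Duke Math. J. 166 (2017).

\bibitem{CD2} A. Carbonaro and O. Dragi\v cevi\'c, \emph{Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients}, J. Eur. Math. Soc. 22 (2020).

\bibitem{CD3} A. Carbonaro and O. Dragi\v cevi\'c, \emph{Bilinear embedding for divergence-form operators with complex coefficients on irregular domains}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{CD4} A. Carbonaro and O. Dragi\v cevi\'c, \emph{Bilinear embedding for Schr\"odinger-type operators with complex coefficients}, Publ. Mat.

\bibitem{Co} M. Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. 117 (1983).

\bibitem{CDMY} M. Cowling, I. Doust, A. McIntosh and A. Yagi, \emph{Banach space operators with a bounded $H^\infty$ functional calculus}, J. Austral. Math. Soc. Ser. A 60 (1996).

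\bibitem{Da} E.~B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{DFP} B. Devyver, M. Fraas and Y. Pinchover, \emph{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. 266 (2014).

\bibitem{DoV} G. Dore and A. Venni, \emph{On the closedness of the sum of two closed operators}, Math. Z. 196 (1987).

\bibitem{DV} O. Dragi\v cevi\'c and A. Volberg, \emph{Bilinear embedding for real elliptic differential operators in divergence form with potentials}, J. Funct. Anal. 261 (2011).

\bibitem{Eg} M. Egert, \emph{On $p$-elliptic divergence form operators and holomorphic semigroups}, J. Evol. Equ. 20 (2020).

\bibitem{Fa} S. Fackler, \emph{An explicit counterexample for the $L^p$-maximal regularity problem}, C. R. Math. Acad. Sci. Paris 351 (2013).

\bibitem{KKW} N. Kalton, P.~C. Kunstmann and L. Weis, \emph{Perturbation and interpolation theorems for the $H^\infty$-calculus with applications to differential operators}, Math. Ann. 336 (2006).

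\bibitem{LP} V. Liskevich and M. Perelmuter, \emph{Analyticity of submarkovian semigroups}, Proc. Amer. Math. Soc. 123 (1995).

\bibitem{LSV} V. Liskevich, Z. Sobol and H. Vogt, \emph{On the $L_p$-theory of $C_0$-semigroups associated with second-order elliptic operators II}, J. Funct. Anal. 193 (2002).

\bibitem{MP} L.~L. Morelato and A. Poggio, \emph{Bilinear embedding for divergence-form operators with first-order terms and negative potentials}, arXiv:2605.14699.

\bibitem{O} E.~M. Ouhabaz, \emph{Analysis of heat equations on domains}, Princeton University Press, 2005.

\bibitem{P} A. Poggio, \emph{Bilinear embedding for divergence-form operators with negative potentials}, arXiv preprint, October 2025.

\bibitem{Se} A. Seeger, \emph{Some inequalities for singular convolution operators in $L^p$-spaces}, Trans. Amer. Math. Soc. 308 (1988).

\end{thebibliography}

\end{document}
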